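# Long-range Fermi-Pasta-Ulam ring: Rigorous bounds on the maximal Lyapunov exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically a Fermi-Pasta-Ulam (FPU) ring of $N$ oscillators with nearest-neighbor harmonic coupling $a$ and a quartic coupling of strength $b$ decaying as $1/r^\alpha$, $0\le\alpha<1$. For equilibrium initial data we prove the following. (i) For $a=0$ and specific energy $u$, the maximal Lyapunov exponent is at most $(bu)^{1/4}N^{-\kappa(\alpha)+o(1)}$, with $\kappa(\alpha)=\min\{1/3,(1-\alpha)/2\}$. The power-law decay was known only from simulations, which give $\kappa(0)\simeq1/3$. (ii) For $a>0$ and large $N$, the exponent is at most $C_\alpha\sqrt a$, whatever the nonlinearity and the temperature. The finite-time exponent, at a time diverging slowly with $N$, lies between $2\sqrt{a/3}-o(1)$ and $C_\alpha\sqrt a$, and so does not vanish.

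---

Seventy years ago, the experiment of Fermi, Pasta, Ulam and Tsingou [1] showed that a nonlinear chain can be far less chaotic than statistical mechanics had suggested. Long-range forces provide another instance of this: chaos may weaken as particles are added, as was observed for coupled rotators [2].

Here we prove such a suppression for the long-range FPU model of Christodoulidi, Tsallis and Bountis [3], taken with periodic boundary conditions:

$$
\mathcal H=\frac12\sum_j p_j^2+\frac a2\sum_j(x_{j+1}-x_j)^2+\frac b4\sum_{j<k}J_{jk}(x_j-x_k)^4,\qquad J_{jk}=\frac{r_{jk}^{-\alpha}}{\widetilde N}. \tag{1}
$$

Here $r_{jk}$ is the distance on the ring, $J_{jj}=0$, and $\widetilde N$ is fixed by $\sum_kJ_{jk}=1$. We set $\sum x_j=\sum p_j=0$. With $\Phi^t$ the flow, the finite-time and maximal Lyapunov exponents are

$$
\lambda(t)=t^{-1}\log\|D\Phi^t\|,\qquad \lambda=\lim_{t\to\infty}\lambda(t).
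$$

The simulations of [3], made with $a=1$, indicated $\lambda\sim N^{-\kappa}$ for $\alpha<1$. Later ones [4,5] found that the decay continues for $a=0$, with $\kappa(0)\simeq1/3$, and saturates for $a>0$. A related mean-field model shows a similar decay [6,7]. For rotators there are heuristic geometric and random-matrix theories [8,9], the former predicting $\kappa=\min\{1/3,2(1-\alpha)/3\}$. The general bounds of [10] concern local interactions. We know of no proof that $\lambda\to0$ for (1), at any rate.

**Theorem.** *Let $0\le\alpha<1$ and $b>0$.*

*(i) Let $a=0$. For all $\epsilon>0$ and $n\ge1$, the microcanonical average at energy $Nu$ satisfies*

$$
\langle\lambda^n\rangle^{1/n}\le C_{\alpha,\epsilon,n}\,(bu)^{1/4}N^{-\kappa(\alpha)+\epsilon},\qquad \kappa(\alpha)=\min\Big\{\frac13,\frac{1-\alpha}2\Big\}.
$$

*(ii) Let $a>0$ and $t_N=(\log N)^{1/10}$. There is a constant $C_\alpha$, depending only on $\alpha$, such that for every inverse temperature $\beta$ and every $\epsilon>0$,*

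$$
\lambda\le C_\alpha\sqrt a,\qquad 2\sqrt{a/3}-\epsilon\le\lambda(t_N)\le C_\alpha\sqrt a
$$

*with canonical probability tending to one as $N\to\infty$.*

We first collect the static facts used in both parts. We rescale to $b=1$, take $N$ large, and write $\Lambda=\log N$. Constants $c,C$ do not depend on $N$. An event is *overwhelming* if its complement has probability $O(N^{-D})$ for every $D$. Put

$$
J_*=N^{\alpha-1},\qquad \bar J_{jk}=J_*(1+r_{jk})^{-\alpha},\qquad \delta^2=\sum_k\bar J_{jk}^2 .
$$

Then $c/N\le J_{jk}\le C\bar J_{jk}$ for $j\ne k$, and

$$
\sum_k\bar J_{jk}\le C,\qquad \sum_l\bar J_{jl}\bar J_{lk}\le C\bar J_{jk},\qquad \max(J_*^2,c/N)\le\delta^2\le C\Lambda\max(J_*^2,1/N). \tag{2}
$$

The Fourier eigenvalues of $J$ are $\hat J_0=1$ and, for $0<|q|\le N/2$,

$$
|\hat J_q|\le\min(1-c,\;C|q|^{\alpha-1}). \tag{3}
$$

The first bound follows from $J_{jk}\ge c/N$, and the second from summation by parts over $r>N/|q|$.

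We restore the center of mass $\bar x$ as an independent oscillator by adding $N\bar x^2/2$ to the potential $V$. This leaves $\|D\Phi^t\|$ unchanged. Let $\mu$ be the resulting Gibbs measure. Submultiplicativity and Birkhoff's theorem give

$$
0\le\lambda\le \mathbb E_\mu[\lambda(t)\mid\text{invariant sets}]\qquad\text{for every }t>0. \tag{4}
$$

Also, $\lambda(t)$ is at most the time average of $C(1+\max_jx_j^2)$. By the moment bounds below, its $L^n$ norms are $O(N)$. It therefore suffices to bound $\lambda(t)$, for one well-chosen $t$, outside an event of probability $N^{-D}$ with $D$ large.

**Lemma 1.** *Let $m_1=m_3=0$. There is $m_2\in[c,C_\alpha\beta^{-1/2}]$ such that, for each fixed $e\in\mathbb R^N$, the following event is overwhelming:*

$$
\Big|\sum_je_j(x_j^r-m_r)\Big|\le\Lambda^2|e|\quad(r=1,2,3),\qquad \max_j|x_j|\le\Lambda^{0.3},\qquad\max_j|p_j|\le\Lambda. \tag{5}
$$

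*For $a\le1=\beta$, the constant $c$ depends only on $\alpha$.*

*Proof.* Let $v=N^{-1}\sum(x_j-\bar x)^2$. Since

$$
N^{-1}\sum_{j<k}(x_j-x_k)^4=\sum_j(x_j-\bar x)^4+3Nv^2,
$$

the function $V-c_1Nv^2-N\bar x^2/2$ is convex and nonnegative for some $c_1>0$. Hence $\tilde V=V-c_1N(v_0-v)_+^2$ is strongly convex, uniformly in $N$, for fixed $v_0\in(0,1)$.

The partition function of $\tilde V$ is at least $e^{-CN}$, and $\{v\le v_0\}$ contributes at most $(Cv_0)^{(N-1)/2}$ to it. For small $v_0$, its Gibbs measure thus satisfies $\tilde\mu(v\le v_0)\le e^{-N}$, and so $\mu\le2\tilde\mu$.

Strong convexity implies $\|F-\mathbb E_{\tilde\mu}F\|_n\le C\sqrt n\,\|\nabla F\|_n$ in $L^n(\tilde\mu)$ for $n\ge2$ [11]. Set $m_2=\mathbb E_{\tilde\mu}x_j^2$. We obtain first $\|x_j\|_n\le C\sqrt n$, and then $\|\sum e_j(x_j^r-m_r)\|_n\le Cn^{3/2}|e|$. Markov's inequality with $n=\Lambda$ gives the first bound in (5), and also $\max|x_j|\le\Lambda^{0.6}$.

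Given the other sites, $x_j$ then feels the potential $x^4/4+O(|x|^3+x^2+\Lambda^{0.6}|x|)$, which gives the second bound. The momenta are Gaussian. Finally, $v=m_2+o(1)$ overwhelmingly. The bounds on $m_2$ follow from $v\ge v_0$ and from the virial identity $N/\beta=\mathbb E_\mu\, x\cdot\nabla V\ge4c_1N\,\mathbb E_\mu v^2$. ∎

Each particle $z=(x,p)$ will be compared with the oscillator

$$
h=p^2/2+W(x),\qquad W=x^4/4+\sigma x^2/2,
$$

with $\sigma$ in a compact subset of $(0,\infty)$. Write $\nu\propto e^{-h}dz$ and $\rho=(1+h)^{1/4}$. Let $(I,\theta)$ be action-angle variables, so that $L_0=\{\cdot,h\}=\omega(I)\partial_\theta$. The period at amplitude $A$ is $4\int_0^{\pi/2}[\sigma+A^2(1+\sin^2\phi)/2]^{-1/2}d\phi$, whence $\omega\asymp\rho$ and $\omega'\asymp\rho^{-2}$.

As is classical, $w=\sqrt{2I}e^{i\theta}$ can be chosen to be a smooth coordinate on the whole plane. Say that $f$ has *order* $d$ if $|\partial_x^k\partial_p^lf|\le C_{kl}\rho^{d-k-2l}$. The scaling $(x,p)\to(sx,s^2p)$ shows that $w$ has order $3/2$ and $\omega$ has order $1$.

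Let $f_n(I)$ be the Fourier coefficients of $f$ in $\theta$, and put $f^\circ=f-f_0$. For polynomials $f,g$ one has the usual algebraic phase mixing (cf. [12]):

$$
|\langle f,e^{tL_0}g^\circ\rangle_\nu|\le C/(1+t^2). \tag{6}
$$

Indeed, for $n\neq0$ the product $f_{-n}g_n$ is smooth in $I$, vanishes at $I=0$ and decays rapidly in $n$. Two integrations by parts against $e^{in\omega(I)t}$ give (6).

We now turn to **part (i)**, with $a=0$ and $\beta=1$. For small $\epsilon>0$ put

$$
T=N^{\kappa(\alpha)-\epsilon},\qquad \vartheta=\delta T^{3/2}+J_*T^2 .
$$

By (2), $\vartheta\le CN^{-\epsilon}$, and this is what determines $\kappa(\alpha)$. We shall approximate each coordinate, up to time $T$ and to any order in $\vartheta$, by a sum of functions of boundedly many oscillators. This will show that $\|D\Phi^T\|$ is only polynomially large.

Let $M(s)$ be the second moment of $x$ under $\nu$ when $\sigma=3s+1/N$. It decreases in $s$. We fix $\sigma=3m+1/N$, where $m=M(m)$. Conditioning on all sites but one and using (5) gives $m_2=M(m_2)+O(\Lambda^2\delta)$, so $|m-m_2|\le C\Lambda^2\delta$. Up to a constant, the Hamiltonian is

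$$
\sum_jh(z_j)+\sum_{j<k}\mathsf B_{jk}(x_j,x_k),\qquad \mathsf B_{jk}=J_{jk}K+\frac{xy}N,\qquad K=\tfrac32(x^2-m)(y^2-m)-xy^3-x^3y .
$$

Let $\mathfrak h$ be the space of mean-zero functions in $L^2(\nu)$. We regard $\mathsf B$, including $\mathsf B_{jj}=xy/N$, as an integral operator on $\mathfrak h^N$. The linearized Vlasov generator is $\mathcal L=(1+\mathsf B)L_0$. Define

$$
E_t=e^{t\mathcal L},\qquad R_t=E_t-e^{tL_0},\qquad \mathsf C=(1+\mathsf B)^{-1}-1 .
$$

A kernel $\Theta_{jk}(z,z')$ has *size* $A$ if $\|\Theta_{jk}(z,\cdot)\|\le A\rho(z)^3\bar J_{jk}$. We write

$$
\Theta^s=e^{-sL_0}\,\Theta\, E_{-s}^*,\qquad \Theta_\tau=\int_0^\tau(\mathsf B^\circ)^s\,ds,
$$

where $\circ$ acts on the first variable. The next lemma does not require the collective modes to be damped.

**Lemma 2.** *For all real $t$, $\|(R_t)_{jk}\|+\|\mathsf C_{jk}\|\le C\bar J_{jk}$. For $\tau\ge1$, the kernel $\Theta_\tau$ has size $C\sqrt\tau$.*

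*Proof.* After a Fourier transform in the site index, $\mathsf B$ becomes $B_q=\hat J_qK$ for $q\ne0$, and $B_0=K+xy$. We also consider $B=\zeta K$ for complex $|\zeta|\le\zeta_0$, with $\zeta_0$ small. Each such $B$ equals $gGg^*$, where $g=(x,x^2-m,x^3)$ and $G$ is a bounded $3\times3$ matrix. In steps (a)–(c), $\mathcal L=(1+B)L_0$.

(a) *The group is bounded for $B=B_q$.* The Brascamp–Lieb inequality $\mathrm{Var}_\nu f\le\int f'^2/W''\,d\nu$ [13] and Jensen's inequality bound the even eigenvalue of $K$:

$$
\tfrac32\mathrm{Var}_\nu(x^2)\le2\int\frac{x^2}{x^2+m}\,d\nu\le1 .
$$

The odd eigenvalues are $-\nu_4\pm\sqrt{m\nu_6}$, where $\nu_k=\int x^kd\nu$. Integration by parts gives $\nu_4+\sigma m=1$ and $\nu_6+\sigma\nu_4=3m\le\sigma$. Hence $\nu_6\le\sigma^2m$, and $\|K\|\le1$.

The only negative eigenvalue has eigenvector $x/\sqrt m+x^3/\sqrt{\nu_6}$, whose overlap with $x$ is bounded below. With (3), this yields $1+B_q\ge c$ for all $q$. The form $\langle\psi,(1+B_q)^{-1}\psi\rangle$ is conserved, so $\|e^{t\mathcal L}\|\le C$.

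(b) *The group is bounded for $B=\zeta K$.* We use Kato's smoothness argument [14]. By (6), $\chi(t)=g^*L_0e^{tL_0}g$ and $\chi'$ are integrable, and

$$
\Big\|\int e^{sL_0}g^\circ y(s)\,ds\Big\|\le C\|y\|_{L^2(ds)},\qquad \|g^*L_0e^{tL_0}\psi\|_{L^2(dt)}\le C\|\psi\| . \tag{7}
$$

For $\psi(t)=e^{t\mathcal L}\psi$, the function $y=g^*L_0\psi(t)$ solves

$$
y(t)=g^*L_0e^{tL_0}\psi+\int_0^t\chi(t-s)Gy(s)\,ds .
$$

Since $G$ is small, $\|y\|_{L^2}\le C\|\psi\|$. Duhamel's formula and (7) then bound $\psi(t)^\circ$. The angular average of $(1+B)^{-1}\psi(t)$ is conserved and $B$ is small, so $\psi(t)$ itself is bounded.

(c) *The time integral.* The counterpart of $\Theta_\tau(z,\cdot)$ is

$$
\sum_{n\ne0}e^{in\theta}\int_0^\tau e^{-s(\mathcal L+i\Omega)}gGg_n(I)\,ds,\qquad \Omega=n\omega(I).
$$

Each integral is $O(\sqrt\tau)$ provided that

$$
gGg_n=(\mathcal L+i\Omega)f+O(\tau^{-1/2}),\qquad \|f\|=O(\sqrt\tau). \tag{8}
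$$

Suppose first that $|\Omega|$ exceeds a large constant, and put $\gamma=1/\tau-i\Omega$. The Laplace transform $\hat\chi(\gamma)$ is $O(1/|\gamma|)$, so we may take

$$
f=-(\gamma-L_0)^{-1}g\,(1-G\hat\chi(\gamma))^{-1}Gg_n .
$$

Then $(\mathcal L-\gamma)f=gGg_n$, and (7) gives $\|f\|\le C\sqrt\tau|g_n|$. These bounds can be summed, since $\sum_n|g_n|\le C\rho^3$.

Otherwise both $n$ and $I$ are bounded. Let $\tilde f$ be $\tau e^{-in\theta'}\mathbf 1_{[I,I+1/\tau]}(I')$ divided by the $\nu$-density of the action $I'$. Then

$$
\|\tilde f\|\le C\sqrt\tau,\qquad (L_0+i\Omega)\tilde f=O(\tau^{-1/2}),\qquad g^*\tilde f=g_n(I)+O(\tau^{-1/2}),
$$

the last because $g_n$ is locally $\frac12$-Hölder. Since $\mathcal L+i\Omega=(1+B)(L_0+i\Omega)-i\Omega B$ and $|\Omega|\ge c$, the function $f=i\tilde f/\Omega$ satisfies (8).

(d) *Return to the sites.* Let $Z(B)$ be $e^{t\mathcal L}-e^{tL_0}$, or $(1+B)^{-1}-1$, or the sum in (c), and let $A$ be the bound just obtained for it. The function $Z(\zeta K)$ is holomorphic and vanishes at $0$. Choose an integer $n_1>1/(1-\alpha)$. Cauchy's estimates give, for every $q$,

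$$
Z(B_q)=\sum_{1\le n<n_1}\hat J_q^{\,n}Z_n+O(A|\hat J_q|^{n_1}),\qquad \|Z_n\|\le CA.
$$

(For $|\hat J_q|\ge\zeta_0/2$ this uses only boundedness.) By (2), $(J^n)_{jk}\le C\bar J_{jk}$. By (3), the remainder has matrix elements $O(A/N)$. ∎

Next we estimate the cost of a derivative. For $1\le\tau\le T$, divide the plane into cells $n\le\tau I\le n+1$. Use the coordinates $\sqrt\tau\,w$ if $n=0$, and $(\tau I-n,\theta)$ otherwise. A family of functions, possibly with values in a Hilbert space, is *$\tau$-regular* if its $k$-th derivatives in these coordinates are at most $C_kN^{A_0}\rho^{C_k}$, with $A_0$ **independent of $k$**. *Regular* means jointly $T$-regular in all variables.

Polynomials are $\tau$-regular. The property is preserved by products, brackets, angular averages, $\nu$-integration, and $e^{sL_0}$ for $|s|\le\tau$. By Duhamel's formula applied twice, the kernel of $R_s$ is a superposition, with polynomially bounded coefficients, of the functions $e^{s'L_0}g\otimes e^{s''L_0}L_0g$ with $|s'|,|s''|\le|s|$. It is therefore $\tau$-regular for $|s|\le\tau$.

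We write $X\prec Y$ if $X\le N^\eta Y+N^{-D}$ for all $\eta,D>0$ and large $N$, uniformly over the family considered.

**Lemma 3.** *Let $f,\Theta$ be $\tau$-regular, with $|\Theta|\le A\rho^C$ and $A\le N^C$. Then, in $L^2(\nu)$,*

$$
\|\{f,\Theta\}\|\prec\tau A\|f\|,\qquad \|fL_0\Theta\|\prec A\|f\|,\qquad \|\rho^C\partial_\theta f\|\prec\|f\| .
$$

*Proof.* Cells on which $h>\Lambda^2$ contribute $O(N^{-D})$. On each other cell, $\rho=N^{o(1)}$ and the density of $\nu$ varies by a factor $N^{o(1)}$. In cell coordinates the bracket is $\pm\tau$ times the standard one. The interpolation inequality $\|f\|_{C^1}\le C_k(s^{-3}\|f\|_{L^2}+s^k\|f\|_{C^{k+3}})$, with $s=N^{-\eta}$ and $k$ large, gives $\|f\|_{C^1}\prec\|f\|_{L^2}$ on the cell. Likewise $\|\Theta\|_{C^1}\prec A$. Now sum over the cells. ∎

We expand observables in centered few-body terms, as Duerinckx and Saint-Raymond did for homogeneous mean-field systems [15]; see also [16] for approximate solutions of the Liouville equation. A *state* $\psi$ is a collection $\psi_S\in\mathfrak h^{\otimes n}$, indexed by lists $S=(j_1,\dots,j_n)$ of bounded length, with repetitions allowed. It is symmetric in its $n$ arguments $(j,z)$, which we call *legs*, and it represents

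$$
F[\psi]=\sum_{S\text{ without repetitions}}\psi_S(z_{j_1},\dots,z_{j_n}).
$$

Constants may depend on the number of legs.

Fix a site $i$. The points of $S$ together with $i$ cut the ring into arcs of lengths $d_0,\dots,d_n$. Put

$$
\pi(S)=N\delta^{-n}\prod_{l=0}^nJ_*(1+d_l)^{-\alpha},\qquad \|\psi\|_\pi=\max_S\|\psi_S\|/\pi(S).
$$

A new point splits one arc, and the longer piece is at least half of it. Hence

$$
\pi(S,k)\asymp\delta^{-1}\pi(S)\max_{j\in S\cup\{i\}}\bar J_{jk}. \tag{9}
$$

With (2) and the Cauchy–Schwarz inequality, this gives

$$
\begin{gathered}
\sum_j\bar J_{kj}\pi(S,j)\le C\min\{\pi(S,k),\,\delta\pi(S)\},\qquad \sum_j\delta\,\pi(S,j)\le C\pi(S),\\
\sum_j\pi(S,j)\pi(S',j)\le C\pi(S)\pi(S').
\end{gathered}\tag{10}
$$

Thus, for kernels bounded by $\bar J$, moving a leg or removing a pair of legs costs a constant in this norm. Creating or removing one leg coupled to another costs $C\delta$.

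**Lemma 4.** *For regular states, $\|F[\psi]\|_{L^2(\mu)}\prec\|\psi\|_\pi$ and $\|\nabla F[\psi]\|_{L^2(\mu)}\prec\sqrt N\,T\|\psi\|_\pi$.*

*Proof.* To estimate $\mathbb E_\mu\psi_S\psi_{S'}$, condition on the sites outside $S\cup S'$. The conditional density relative to the product of the measures $\nu$ is

$$
Z^{-1}\prod_je^{-\varphi_j(x_j)}\prod_{j<k}e^{-\mathsf B_{jk}},\qquad \varphi_j=\sum_{k\notin S\cup S'}\mathsf B_{jk}(\cdot,x_k).
$$

Jensen's inequality gives $Z\ge1$. By Lemma 1, the cubic $\varphi_j$ overwhelmingly has coefficients $O(\Lambda^2\delta)$. The exceptional event is negligible by regularity.

Write each exponential as $1+(e^{\cdots}-1)$ and expand. Call a factor $e^{-\varphi_j}-1$ a *mark*, and a factor $e^{-\mathsf B_{jk}}-1$ a *link*. Since the legs are centered, a term vanishes unless every site belonging to only one of $S,S'$ is marked or linked. In the other terms the region $h>\Lambda^2$ is negligible. Each is therefore $\prec\|\psi\|_\pi^2\pi(S)\pi(S')$ times $\delta$ for each mark and $\bar J_{jk}$ for each link.

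There are boundedly many patterns of shared sites, marks and links. In each pattern, keep a rooted spanning forest of links in which every shared site is a root and every other root has a mark or a child. Sum successively over the positions of the leaves. By the first inequality in (10), each sum removes a leaf and supplies a factor $\delta$, which serves as a mark for its parent. Remove the unshared roots by the second inequality, and the shared ones by the third. The total is $O(1)$, since $\pi(\emptyset)\asymp1$.

A derivative in $z_l$ pins one leg at $l$ and costs $T$, by Lemma 3. Splitting that leg into its mean and its centered part gives a state of norm $\prec T\|\psi\|_\pi$, since $\pi(S,l)\le C\pi(S)$. The first bound now gives the second. ∎

For an operator on states, $\mathcal O\prec A$ will mean that $\mathcal O$ preserves regular families and that $\|\mathcal O\psi\|_\pi\prec A\|\psi\|_\pi$ on them. All operations below are summed over the legs on which they can act, and then symmetrized. Let $\mathbb L$ apply $\mathcal L$ to one leg, and let $U_t=e^{t\mathbb L}$, which applies $E_t$ to all legs. By Lemma 2, $U_t\prec1$ for $|t|\le T$.

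For a kernel $\Theta$, define two operations on a leg $(j,z)$, which we call *active*:

$$
\mathcal P^+[\Theta]\psi=\Pi\{\psi,\Theta_{jk}(z,z')\}_z,\qquad \mathcal P^-[\Theta]\psi=\Pi\sum_k\int\{\psi,\Theta_{jk}(z,z')\}_z\,d\nu(z').
$$

Here $\Pi$ subtracts the $\nu$-mean in $z$. The first operation creates the leg $(k,z')$, and the second removes it. Put $\mathcal P[\Theta]=\mathcal P^+[\Theta]+\mathcal P^-[\Theta(1+\mathsf C)]$. Finally, let $\mathsf T$ remove an unordered pair of legs by integrating them against $\mathsf C$. Then $e^{\pm\mathsf T}\prec1$.

**Lemma 5.** *The Liouville operator $L$ satisfies*

$$
LF[e^{-\mathsf T}\psi]=F[e^{-\mathsf T}(\mathbb L+\mathcal V)\psi],\qquad \mathcal V=\mathcal P[\mathsf B^\circ]+\mathcal E,\qquad \mathcal E\prec\delta+J_*T .
$$

*Proof.* We use the integration by parts formula

$$
\langle f,\{\psi,\Theta\}\rangle_\nu=-\langle\{f,\Theta\}+fL_0\Theta,\psi\rangle_\nu . \tag{11}
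$$

Apart from $L_0$, the operator $L$ produces the terms $\{\psi_S,\mathsf B_{jk}\}_{z_j}$ with $j\in S$ and $k\ne j$. Split each into means and centered parts.

If $k\notin S$, the mean in $z_j$ moves the leg by $\mathsf BL_0$, which completes $L_0$ to $\mathcal L$. The centered part is $\mathcal P^+[\mathsf B]$. If $k\in S$, there are four pieces.

- Centering in both variables gives a term $\prec J_*T$, by Lemma 3.
- Centering in $z_j$ and averaging in $z_k$ gives $\mathcal P^-[\mathsf B]$.
- Averaging in $z_j$ and centering in $z_k$ gives a term $\prec\delta$, since (11) takes the derivative off $\psi$.
- Averaging in both, and adding the two orders of $j,k$, gives an operator $\mathcal A$. It removes a pair of legs with the kernel $\mathsf BL_0-L_0\mathsf B=\mathcal L+\mathcal L^*$.

In these terms the sums run over distinct sites. Lifting this restriction adds two kinds of terms. In the first, a removed or moved leg starts on the site of another leg, and (9) supplies a factor $J_*/\delta$. In the second, $\mathsf B_{jj}=O(1/N)$ appears. By (9) and (10), the corrections are $O(J_*)$ for $\mathbb L$, $\prec TJ_*^2/\delta$ for $\mathcal P^-$, and $O(J_*+J_*/(N\delta^2))$ for $\mathcal A$. All are $\prec J_*T$.

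Replacing $\mathsf B$ by $\mathsf B^\circ$ in $\mathcal P^\pm$ costs $\prec\delta$, because a bracket with a function of $I$ involves only $\partial_\theta\psi$.

It remains to conjugate by $e^{\mathsf T}$. The identity $\mathcal L^*(1+\mathsf C)+(1+\mathsf C)\mathcal L=0$ says that $[\mathsf T,\mathbb L]=-\mathcal A$. Since $\mathsf T$ commutes with $\mathcal A$, we get $e^{\mathsf T}(\mathbb L+\mathcal A)e^{-\mathsf T}=\mathbb L$.

Conjugating $\mathcal P^\pm$ adds the terms in which its outgoing legs are integrated against $\mathsf C$. If the active leg is so integrated, (11) moves the derivative off $\psi$, the kernel of $\mathsf C$ being polynomial, and the term is $\prec\delta$. Otherwise the created leg is paired with a further leg, which gives $\mathcal P^-[\mathsf B^\circ\mathsf C]$. ∎

Lemma 3 gives $\mathcal V\prec\delta T$, which alone would yield only the exponent $1/4$ at $\alpha=0$. The value $1/3$ comes from a cancellation in time. Put $\mathcal V(s)=U_{-s}\mathcal VU_s$ and

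$$
X^{(n)}_{s,t}=\int_{s<s_1<\dots<s_n<t}\mathcal V(s_n)\cdots\mathcal V(s_1)\,ds_1\cdots ds_n,\qquad X^{(0)}=1 .
$$

**Lemma 6.** *For each fixed $n$ and $0\le s\le t\le T$, we have $X^{(n)}_{s,t}\prec\vartheta^n((t-s)/T)^{n/2}$.*

*Proof.* Let $\Theta$ be a regular kernel of size $A$ that is $\tau$-regular in $z$. Lemma 3 gives $\mathcal P[\Theta]\prec\delta TA$. We claim that, for $0\le s\le\tau$,

$$
U_{-s}\mathcal P[\Theta]U_s=\mathcal P[\Theta^s]+Q_s[\Theta],\qquad Q_s[\Theta]\prec\delta\tau A. \tag{12}
$$

Write $E_{\pm s}=e^{\pm sL_0}+R_{\pm s}$ on the active leg. The term without $R$ is $\mathcal P[\Theta^s]$, because $e^{sL_0}$ preserves brackets and $(1+\mathsf C)E_s=E_{-s}^*(1+\mathsf C)$.

If $R_s$ acts before the bracket, the bracket acts on a $\tau$-regular function, so Lemma 3 costs $\tau$ instead of $T$. If $R_{-s}$ acts after the bracket, test against a unit vector $f$ and use (11). The bracket then falls on the $\tau$-regular function $(R_{-s})_{lj}^*f$. Lemma 2, (9) and (10) control the sums over sites, and (12) follows.

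Now let $D_\tau=\int_0^\tau U_{-s}\mathcal P[\mathsf B^\circ]U_s\,ds-\mathcal P[\Theta_\tau]$. Since $\Theta_{2\tau}=\Theta_\tau+(\Theta_\tau)^\tau$,

$$
D_{2\tau}=D_\tau+U_{-\tau}D_\tau U_\tau+Q_\tau[\Theta_\tau].
$$

By (12) and Lemma 2, the last term is $\prec\delta\tau^{3/2}$, and $D_\tau\prec\delta$ for $\tau\le2$. Iterate the identity down to times of order one. By the group property, each resulting term is conjugated by a single $U_s$. Hence

$$
D_\tau\prec\delta\tau+\delta\sum_k2^k(2^{-k}\tau)^{3/2}\le C\delta\tau^{3/2}.
$$

For $1\le\tau\le T$ we conclude that

$$
X^{(1)}_{0,\tau}\prec\delta T\sqrt\tau+(\delta+J_*T)\tau\le C\vartheta\sqrt{\tau/T}.
$$

Conjugation by $U_s$ shifts the interval. For $t-s\le1$, the lemma follows for every $n$ from $\mathcal V\prec\delta T$.

For $n\ge2$ we use the bisection argument of Young and Lyons [17]. With $t'$ the midpoint of $[s,t]$,

$$
X^{(n)}_{s,t}=X^{(n)}_{s,t'}+X^{(n)}_{t',t}+\sum_{0<l<n}X^{(l)}_{t',t}X^{(n-l)}_{s,t'} .
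$$

Bisect until the intervals have length at most one. By induction on $n$, generation $k$ contributes $\prec2^{k(1-n/2)}\vartheta^n((t-s)/T)^{n/2}$. There are $O(\Lambda)$ generations. ∎

*Proof of (i).* Let $\psi^0$ represent $x_i$ or $p_i$, so that $\|\psi^0\|_\pi\le C\sqrt N$. For a fixed integer $n_0$, consider

$$
F\Big[e^{-\mathsf T}U_t\sum_{n\le n_0}X^{(n)}_{0,t}\psi^0\Big].
$$

These $2N$ functions form a map $\tilde\Phi_t$ with $\tilde\Phi_0=\mathrm{id}$. By Lemma 5, the defect $r_t=(L-\partial_t)\tilde\Phi_t$ has components $F[e^{-\mathsf T}\mathcal VU_tX_{0,t}^{(n_0)}\psi^0]$. Lemmas 4 and 6 give, for $t\le T$,

$$
\|D\tilde\Phi_t\|_{L^2(\mu)}\le N^2,\qquad \|Dr_t\|_{L^2(\mu)}\prec N^2\vartheta^{n_0}.
$$

Differentiate the exact identity $\Phi^t=\tilde\Phi_t+\int_0^tr_{t-s}\circ\Phi^s\,ds$. This gives

$$
\|D\Phi^t\|\le\|D\tilde\Phi_t\|+\int_0^tk(t,s)\|D\Phi^s\|\,ds,\qquad k(t,s)=\|Dr_{t-s}\|\circ\Phi^s .
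$$

Given $D$, choose $n_0$ large. By the invariance of $\mu$ and Markov's inequality, the following hold outside an event of probability $O(N^{-D})$:

- the $L^2$ norms of $k$ and of $k(T,\cdot)$ are at most $1/2$;
- both $\|D\tilde\Phi_T\|$ and the $L^2[0,T]$ norm of $\|D\tilde\Phi_t\|$ are at most $N^{D+3}$.

The integral inequality then bounds the $L^2[0,T]$ norm of $\|D\Phi^t\|$ by $2N^{D+3}$. Evaluated at $t=T$, it gives $\|D\Phi^T\|\le2N^{D+3}$. Taking $D$ large in (4), we obtain $\|\lambda\|_{L^n(\mu)}\le C\Lambda/T$.

Finally, $\lambda/(b\mathcal H/N)^{1/4}$ is invariant under $(x,p)\to(sx,s^2p)$ and under the rescaling of $b$. In the canonical ensemble it is therefore independent of $\mathcal H$ and has the microcanonical law. Since $\mathcal H/N\to3/4$ in probability, (i) follows. ∎

We come to **part (ii)**. We choose units with $b=1$ and $\max(a,1/\beta)=1$. This multiplies $t_N$ by a constant and changes $\log\|D\Phi^t\|$ by $O(1)$, neither of which affects the argument. Take $\sigma=3m_2$ if $a<1$, and $\sigma=1$ if $a=1$. By Lemma 1, $\sigma$ lies in a compact subset of $(0,\infty)$ depending only on $\alpha$. With $\Delta$ the lattice Laplacian, the matrix $\mathsf A=a\Delta+\sigma-3m_2$ has norm at most $C_\alpha a$ on $\ell^2$ and $\ell^\infty$.

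Call an orbit *tame* if (5) holds on $[0,t_N]$, with doubled right-hand sides, whenever $e$ is a row of $J$ or a real normalized Fourier mode. Tameness is overwhelming, by stationarity and a union bound over a time grid of mesh $N^{-10}$ (one may assume $\mathcal H\le N^2$). On a tame orbit, the equations of motion and the variational equations read

$$
\begin{aligned}
\ddot x_j&=-W'(x_j)+(\mathsf Ax)_j+O(N^{-c}),\\
\ddot\xi_j&=-[W''(x_j)+O(N^{-c})]\xi_j+(\mathsf A\xi)_j+(\mathsf M\xi)_j,
\end{aligned}\tag{13}
$$

where $\mathsf M_{jk}=3J_{jk}(x_j-x_k)^2-1/N$. The Hessian of $V$ has norm $O(\Lambda^{0.6})$ on $\ell^1$, $\ell^2$ and $\ell^\infty$. Up to time $t_N$, tangent vectors thus grow in these norms by at most

$$
e^{C\Lambda^{0.4}}=N^{o(1)}. \tag{14}
$$

Let $\mathsf M'$ be obtained from $\mathsf M$ by keeping only the modes $|q|\le\Lambda^{1/(1-\alpha)}$ of $J$. By (3), $\|\mathsf M-\mathsf M'\|\to0$. Moreover, $\mathsf M'$ is a sum of at most $\Lambda^C$ terms $\nabla O\otimes\nabla O'$ with bounded coefficients. Here $O,O'$ are *collective variables* $\sum e_j(x_j^r-m_r)$, with $e$ a normalized Fourier mode and $r\le3$.

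**Lemma 7.** *On a tame orbit, replace the part $\mathsf M'\xi$ of (13) by an arbitrary force $f(t)$. There is a time-dependent norm $\mathcal N$ of $(\xi,\dot\xi)$, equivalent to the Euclidean one up to powers of $\Lambda$, such that*

$$
\dot{\mathcal N}\le C_\alpha\sqrt a\,\mathcal N+C_\alpha|f| .
$$

*Proof.* An energetic neighbor exerts a large force, but we show that its time integral is $O(a)$. Let $\dot P+P=\ddot x+W'(x)$ componentwise, with $P(0)=0$, and put $\tilde p=p-P$. Then

$$
\dot x=\tilde p+P,\qquad \dot{\tilde p}=-W'(x)+P,\qquad P(t)=\mathsf A\int_0^te^{s-t}x(s)\,ds+O(N^{-c}).
$$

The solution of $L_0\Gamma=x$ with zero angular average has order $0$. Multiply it by a smooth function of $\rho/R$ that vanishes for $\rho\le R$ and equals one for $\rho\ge2R$. The product $\Gamma_R$ is bounded and has gradient $O(1/R)$, so

$$
x_j=\frac d{dt}\Gamma_R(x_j,\tilde p_j)+O(R+|P_j|/R).
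$$

Inserting this in the formula for $P$ and integrating by parts gives $\sup|P_j|\le C_\alpha a(R+\sup|P_j|/R)$. Since $a\le1$, a large constant $R$ yields $\sup|P_j|\le C_\alpha a$.

At the point $(x_j,\tilde p_j)$ define

$$
n_j=\rho^{-1/2}|dw(\xi_j,\dot\xi_j)|\asymp|\xi_j|+|\dot\xi_j|/\rho,\qquad \varepsilon_j=\rho^{-2}dh(\xi_j,\dot\xi_j).
$$

Under the free flow $\dot w=i\omega w$ we have $\dot\varepsilon_j=0$ and $|\dot n_j|\le C_\alpha|\varepsilon_j|$. By the orders of $w$ and $h$, the additional velocity $(P_j,P_j)$ changes each rate by at most $C_\alpha|P_j|n_j$. An additional force on $\xi_j$ changes each by at most $C_\alpha$ times its modulus. In $\ell^2$ norms, for large $N$,

$$
|\dot n|\le C_\alpha(|\varepsilon|+a|n|+|f|),\qquad |\dot\varepsilon|\le C_\alpha(a|n|+|f|).
$$

Take $\mathcal N^2=a|n|^2+|\varepsilon|^2$. ∎

*Proof of the upper bounds in (ii).* Call $(x,p)$ *good* if its orbit is tame and so is that of $(x,p+\nabla O/\Lambda)$, for every collective variable $O$. On a tame orbit this shift has length at most one. Such a shift of Gaussian momenta turns a probability $s$ into at most $C\sqrt s$, so being good is overwhelming.

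At a good point and for $t\le t_N$, consider

$$
s\mapsto O'\big(\Phi^t(x,p+s\nabla O/\Lambda)\big),\qquad 0\le s\le1 .
$$

This function is bounded by $2\Lambda^2$ at both endpoints. By (14) and continuity in $s$, the intermediate orbits stay within $N^{-1/2+o(1)}$ of the original one in $\ell^\infty$. Along them $|\partial_sx_j|\le N^{-1/2+o(1)}$ and $|\partial_s^2x_j|\le N^{-1+o(1)}$. The second derivative of the function is therefore at most $N^{-1/2+o(1)}$, and its first derivative at $0$ is $O(\Lambda^2)$.

It follows that the tangent solution starting from $(0,\nabla O)$ has $|\mathsf M'\xi|\le\Lambda^C$. Lemma 7 then gives

$$
|D\Phi^t(0,\nabla O)|\le\Lambda^Ce^{C_\alpha\sqrt a\,t}. \tag{15}
$$

For an arbitrary unit tangent vector $\zeta$, let $\zeta^0=(\xi^0,\dot\xi^0)$ be its evolution with $\mathsf M'$ omitted. Then

$$
D\Phi^t\zeta=\zeta^0(t)+\int_0^t(D\Phi^{t-s}\circ\Phi^s)\,(0,\mathsf M'\xi^0(s))\,ds .
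$$

By stationarity, it is overwhelming that the orbit is tame and consists of good points outside a set of times of measure $1/N$. We bound $\zeta^0$ by Lemma 7, and use (15) at the good times and (14) at the others. This yields $\|D\Phi^{t_N}\|\le\Lambda^Ce^{C_\alpha\sqrt a\,t_N}$. Since $\log\Lambda=o(t_N)$, the bound on $\lambda(t_N)$ follows, and (4) gives the bound on $\lambda$. ∎

The lower bound comes from the modulational instability of the $\pi$-mode, which was used heuristically for the short-range chain in [18].

*Proof of the lower bound in (ii).* Let $Y$ solve $\ddot Y=-Y^3-(3m_2+4a)Y$, with energy $E$ and period $\tau(E)$. Then $x_j=(-1)^jY$ solves the first equation in (13) without its error term. Consider Hill's equation

$$
\ddot\eta+(3Y^2+3m_2+4a-s)\eta=0. \tag{16}
$$

For $s=0$ this is the variational equation of $Y$, whose monodromy matrix based at time $t$ has upper right entry $-\tau'(E)\dot Y(t)^2$. First-order perturbation theory, with time measured in periods, gives the trace of the monodromy matrix as

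$$
2-s\,\tau'(E)\int_0^\tau\dot Y^2dt+O(s^2\tau^4).
$$

As $E\to\infty$ we have $\tau\to0$, $\tau'/\tau\sim-1/(4E)$ and $\int_0^\tau\dot Y^2dt\sim4E\tau/3$, uniformly for bounded $m_2$. The trace is thus $2+(s/3+o(1))\tau^2$, and the Floquet exponent tends to $\sqrt{s/3}$. Set $s=4a$, and fix $E$ so that this exponent $\gamma$ exceeds $2\sqrt{a/3}-\epsilon/2$.

Let $n=\lfloor\Lambda^{0.45}\rfloor$. Call a block of $2n+1$ consecutive sites, labeled $|j|\le n$, *resonant* if each $(x_j,p_j)$ is initially within $e^{-n}$ of $(-1)^j(Y,\dot Y)$.

Condition on the exterior of a block. By Lemma 1, overwhelmingly, the conditional energy is at least $\sum(p_j^2/2+x_j^4/8-C)$ everywhere, and at most $C(n+\Lambda^{0.6})$ on the resonant set. The conditional probability of resonance is then at least $e^{-Cn^2}=N^{-o(1)}$. Apply this successively to $\lfloor\sqrt N\rfloor$ disjoint blocks. The probability that none is resonant is at most $(1-N^{-o(1)})^{\lfloor\sqrt N\rfloor}+o(1)$, which tends to zero.

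Take a tame orbit with a resonant block. Choose a unit tangent vector supported at $j=0$ and equal there to the expanding Floquet vector of (16). By (14) in $\ell^1$, we have $\max_j|(\mathsf M\xi)_j|\le N^{-c}$. The other couplings in (13) involve only nearest neighbors. Gronwall's inequality, in the supremum norms with weights $e^{-|j|}$ and $e^{\min(|j|,n)}$ respectively, gives

$$
|x_j-(-1)^jY|\le e^{|j|-n+C\Lambda^{0.4}},\qquad |\xi_j|\le e^{-|j|+C\Lambda^{0.4}}
$$

for $|j|\le n+1$ and $t\le t_N$.

Sum the variational equations over the block. The Laplacian telescopes, so $\eta=\sum_{|j|\le n}\xi_j$ solves (16) with a right-hand side $O(e^{-n/2})$. Hence $|(\eta,\dot\eta)|\ge ce^{\gamma t_N}$ at time $t_N$, and $\|D\Phi^{t_N}\|\ge cn^{-1/2}e^{\gamma t_N}$. Since $\log n=o(t_N)$, the bound follows. ∎

To summarize, the power-law suppression of chaos reported in [3] holds for the purely quartic ring throughout $0\le\alpha<1$. The proved exponent equals the measured value $1/3$ at $\alpha=0$. At $\alpha=1/2$ it is $1/4$, slightly above the value $0.24$ given by the fitted formula of [4]. Any nearest-neighbor harmonic term changes the picture, since the stretching rate at time $t_N$ is then of order $\sqrt a$ at all temperatures. This is consistent with the saturation in $N$ and the very weak dependence on energy observed in [4,5].

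Two questions remain open. We have no lower bound on the infinite-time exponent, so neither the optimality of $\kappa(\alpha)$ nor the positivity of $\lambda$ for $a>0$ is proved. And our results concern equilibrium data on the ring, which leaves aside the fixed ends and water-bag data used in [3].
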